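\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Hardy and Rellich inequalities for fermions]{Hardy and Rellich inequalities for fermions on lattices and in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large $N$ behaviour of the sharp constant in the Hardy--Rellich inequality for $N$ fermions, for every order and every dimension, on $\Z^d$ and on $\R^d$. In the plane, the reciprocal of the Hardy constant is $\frac14\ln N+O(1)$. This proves a conjecture of Frank, Hoffmann-Ostenhof, Laptev and Solovej. On $\Z^2$ the coefficient $\frac14$ changes to $\frac\pi8$. On $\Z$ the Hardy constant is exactly $\frac12$ for every $N$. We also find the leading term of the sharp constant in the discrete Hardy inequality for antisymmetric functions on $\Z^N$.
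\end{abstract}
\maketitle

\noindent\textit{Keywords}: Discrete Hardy inequality, Rellich inequality, Many-particle Hardy inequality, Antisymmetric functions, Sharp constant.

\smallskip
\noindent 2020 \textit{Mathematics Subject Classification}: 26D10, 35A23, 39B62, 81V74.

\section{Introduction and Main Results}

Let $\X$ be $\Z^d$ with counting measure or $\R^d$ with Lebesgue measure, and let $s>0$ and $N\geq2$. Our subject is the behaviour, as $N\to\infty$, of the largest constant $\kappa_N=\kappa_N(\X,s)$ for which
\begin{equation}\label{main}
 T(\psi)\geq\kappa_N V(\psi)
\end{equation}
holds, where
\[
 T(\psi):=\sum_{j=1}^N\int_{\X^N}|(-\Delta_j)^{s/2}\psi|^2dx,\qquad
 V(\psi):=\sum_{i<j}\int_{\X^N}\frac{|\psi|^2}{|x_i-x_j|^{2s}}\,dx .
\]
Here $\Delta_j$ is the Laplacian in the variable $x_j\in\X$ (the nearest-neighbour one on $\Z^d$). The function $\psi$ is a test function, that is, finitely supported on the lattice and smooth with compact support in Euclidean space. It is \emph{antisymmetric}: it changes sign when two of the $x_j$ are exchanged. The cases $s=1$ and $s=2$ are the many-particle Hardy and Rellich inequalities.

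For $\X=\Z^d$ and $s=1$, $T(\psi)$ is the Dirichlet energy $\sum|D\psi|^2$ on $\Z^{dN}$. Thus \eqref{main} is a high-dimensional companion of the discrete Hardy inequality
\begin{equation}\label{onepoint}
 \sum_{n\in\Z^N}|Du(n)|^2\geq C\sum_{n\in\Z^N}\frac{|u(n)|^2}{|n|^2},\qquad u(0)=0,
\end{equation}
where $D_ju(n):=u(n)-u(n-e_j)$. Gupta \cite{G1} discovered that the sharp constant in \eqref{onepoint} has order $N$, while its Euclidean value has order $N^2$. He proved similar results for higher orders. The leading terms were found in \cite{G3,HY} and further terms in \cite{L2}. By \cite{A,L1}, the Euclidean constant is sharp in \eqref{onepoint} exactly when $3\leq N\leq8$. For antisymmetric $u$ the Euclidean constant is $(N^2-2)^2/4$ \cite{HL}, and the lattice constant has order $N^4$ \cite{G2}.

Less is known when the weight is singular on all the diagonals. Inequality \eqref{main} on $\R^d$ was studied in \cite{HHLT}, where it is shown that $\kappa_N(\R^d,1)\geq d^2/N$ and $\kappa_N(\R,1)=\frac12$. Frank, Hoffmann-Ostenhof, Laptev and Solovej \cite{FHLS}, extending work of Lieb and Yau \cite{LY1}, found the asymptotics of $\kappa_N(\R^d,s)$ when $2s<d$ and $s\leq1$. In the borderline case they conjectured that
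\begin{equation}\label{conj}
 \lim_{N\to\infty}(\ln N)\,\kappa_N(\R^2,1)=4 .
\end{equation}
We are not aware of an earlier proof of \eqref{conj}, or of earlier results on \eqref{main} on lattices for large $N$.

We treat all $d$ and $s$ in both settings. Let $\lambda$ be the symbol of $(-\Delta)^{1/2}$. Thus $\lambda(p)=|p|$ on $\widehat\X=\R^d$, and $\lambda(p)=2(\sum_j\sin^2(p_j/2))^{1/2}$ on $\widehat\X=[-\pi,\pi]^d$. Put
\begin{equation}\label{defE}
 \nu(k):=\frac{|\{p\in\widehat\X:\lambda(p)\leq k\}|}{(2\pi)^d},\qquad
 \cE(\rho):=\int_0^\infty(\rho-\nu(k))_+\,d(k^{2s}).
\end{equation}
Then $\cE(\nu(k))=(2\pi)^{-d}\int_{\lambda\leq k}\lambda^{2s}dp$, so $\cE(\rho)$ is the energy per unit volume of the free Fermi gas of density $\rho$. On the lattice, $\cE(\rho)=\infty$ for $\rho>1$. We write $v_d$ for the volume of the unit ball of $\R^d$.

\begin{theorem}\label{thm1}
Let $\X=\Z^d$ or $\X=\R^d$, and let $s>0$.
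\begin{enumerate}
\item If $2s<d$, then $N^{1-2s/d}\kappa_N\to\tau$ as $N\to\infty$, where
\[
 \tau:=\inf_{0\leq\rho\in L^1(\R^d)}
 \frac{\big(\int\rho\big)^{1-2s/d}\int\cE(\rho(y))\,dy}
 {\frac12\iint\rho(y)\rho(z)|y-z|^{-2s}\,dy\,dz}>0 .
\]
\item If $2s=d$, then $(\ln N)\kappa_N\to\tau$, where
$\displaystyle\tau:=\frac2{v_d}\inf_{\rho>0}\frac{\cE(\rho)}{\rho^2}>0$.
\item If $d<2s<d+2$, then $\kappa_N$ is non-increasing and has a positive limit.
\item If $2s\geq d+2$, then $\kappa_N=0$ for all $N\geq2$.
\end{enumerate}
\end{theorem}

Part (1) for $\X=\R^d$ and $s\leq1$ is the theorem of \cite{FHLS}, which we prove by a different method. In Euclidean space we sharpen part (2).

\begin{theorem}\label{thm2}
For every $d\geq1$,
\[
 \frac1{\kappa_N(\R^d,d/2)}=\frac{v_d^2}{(2\pi)^d}\ln N+O(1)\qquad\text{as }N\to\infty .
\]
\end{theorem}

On the one-dimensional lattice the Hardy constant can be computed exactly.

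\begin{theorem}\label{thm3}
$\kappa_N(\Z,1)=\frac12$ for every $N\geq2$.
\end{theorem}

The method of Theorem \ref{thm1} also gives the constant in front of $N^4$ in the result of \cite{G2}.

\begin{theorem}\label{thm4}
Let $C_A(N)$ be the sharp constant in \eqref{onepoint} for antisymmetric finitely supported $u$. Then
\[
 \lim_{N\to\infty}\frac{C_A(N)}{N^4}=\alpha:=\inf_{\substack{\rho\in L^1(\R)\\0\leq\rho\leq1}}
 \frac{\int\big(2\rho-\frac2\pi\sin\pi\rho\big)dy\,\int y^2\rho\,dy}{\big(\int\rho\,dy\big)^4},
\]
and $0<\alpha\leq\frac16$. In particular $\alpha$ is smaller than the Euclidean value $\frac14$.
\end{theorem}

\begin{corollary}[Hardy inequality]\label{corH}
Conjecture \eqref{conj} is true. On the lattice,
\[
 \lim_{N\to\infty}(\ln N)\,\kappa_N(\Z^2,1)=\frac8\pi .
\]
\end{corollary}

\begin{corollary}[Rellich inequality]\label{corR}
In both settings, $\kappa_N(\X,2)$ vanishes for $d\leq2$. It has order $1$ for $d=3$, order $1/\ln N$ for $d=4$, and order $N^{4/d-1}$ for $d\geq5$. Moreover $(\ln N)\kappa_N(\R^4,2)\to64$.
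\end{corollary}

\begin{remark}
The lattice constant never exceeds the Euclidean one (Lemma \ref{soft}). When $2s=d$ the two limits always differ. Indeed, the lattice symbol is smaller than $|p|$ for $p\neq0$, so the lattice function $\cE$ is smaller at low densities. Theorem \ref{thm3} shows the opposite behaviour. In contrast with \eqref{onepoint}, it is a Hardy inequality on $\Z^N$ which keeps its Euclidean constant in every dimension $N$.
\end{remark}

\begin{remark}
We do not determine the limit in Theorem \ref{thm1}(3) except when $d=s=1$. We also do not obtain the $O(1)$ remainder of Theorem \ref{thm2} on the lattice.
\end{remark}

In section \ref{sec:kin} we bound $T(\psi)$ from below by the mean Thomas--Fermi energy of the individual particle configurations. Section \ref{sec:weyl} contains the sharp inequality behind Theorem \ref{thm3}. The main results are deduced in section \ref{sec:proofs}.

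\section{Lower bounds for the kinetic energy}\label{sec:kin}

Constants $c,C>0$ depend only on $d$ and $s$ unless indicated otherwise. We normalise $\|\psi\|=1$ and regard $x=(x_1,\dots,x_N)$ as a random configuration with law $|\psi|^2$. Its points are almost surely distinct, and we put $\delta_j:=\min_{i\neq j}|x_i-x_j|$. The momentum distribution is the measure $\mu(F):=\sum_j\|\one_F(p_j)\psi\|^2$ on $\widehat\X$, where $f(p_j)$ denotes a Fourier multiplier in $x_j$. Hence $T(\psi)=\int\lambda^{2s}d\mu$.

The function $\lambda$, extended periodically in the lattice case, is $1$-Lipschitz on $\R^d$. On $\widehat\X$ we have $\frac2\pi|p|\leq\lambda(p)\leq|p|$. So $ck^d\leq\nu(k)\leq Ck^d$ for $k\leq k_*:=\sup\lambda$. It follows that the convex function $\cE$ satisfies, wherever it is finite,
\begin{equation}\label{sizeE}
 c\rho^{1+2s/d}\leq\cE(\rho)\leq\rho\,\cE'(\rho)\leq C\rho^{1+2s/d}.
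\end{equation}

The first lemma is a bound of the type found by Lieb and Yau \cite{LY2}. We need it for $2s\geq d$ as well, where it depends on the vanishing of $\psi$ on the diagonals.

\begin{lemma}\label{nn}
If $2s<d+2$, then $\E\sum_j\delta_j^{-2s}\leq CT(\psi)$.
\end{lemma}

\begin{proof}
For a bounded function $f$ on $\widehat\X$, a point $y\in\X$ and an antisymmetric function $\phi$ of $n$ variables, put $a_f(y)\phi:=\sqrt n\,(f(p_1)\phi)(y,\cdot)$. These are the usual annihilation operators. They anticommute, and
\begin{equation}\label{car}
 \int\|a_f(y)\psi\|^2dy=\int|f|^2d\mu,\qquad \|a_f(y)\|^2\leq(2\pi)^{-d}\int|f|^2dp .
\end{equation}
The second relation is the Pauli principle.

Fix $r>0$, with $r\geq1$ on the lattice. Let $u_k$ be the indicator of $\{|p|\leq2^{-k}/r\}$ for $k\geq0$, and let $w_k:=u_k-u_{k+1}$. Let $E_y$ be the set of $(N-1)$-point configurations with a point within distance $r$ of $y$. Then
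\[
 \mathcal N(r):=\E\,\#\{j:\delta_j\leq r\}=\int\|\one_{E_y}a_1(y)\psi\|^2dy .
\]
Split $a_1(y)=a_{1-u_0}(y)+a_{u_0}(y)$. In the second term bound $\one_{E_y}$ by the number of points within distance $r$ of $y$. This gives
\[
 \mathcal N(r)\leq2\mu(|p|>1/r)+2\iint_{|h|\leq r}\|a_1(y+h)a_{u_0}(y)\psi\|^2dy\,dh .
\]
Split $a_1(y+h)$ in the same way. By anticommutation and \eqref{car},
\[
 \|a_{1-u_0}(y+h)a_{u_0}(y)\psi\|^2\leq Cr^{-d}\|a_{1-u_0}(y+h)\psi\|^2,
\]
so this part contributes at most $C\mu(|p|>1/r)$.

For the other part write $[f]:=a_f(y)$ and $g(p):=e^{ip\cdot h}-1$. Since $[u_0][u_0]=0$, telescoping gives
\[
 a_{u_0}(y+h)a_{u_0}(y)=[gu_0][u_0]=\sum_{k\geq0}\big([gu_k][w_k]-[u_{k+1}][gw_k]\big).
\]
We have $|g|\leq2^{-k}$ on the support of $u_k$. Apply the second relation of \eqref{car} to the left factor of each product and the first relation to the right factor. We get
\[
 \Big(\int\|[gu_0][u_0]\psi\|^2dy\Big)^{1/2}\leq Cr^{-d/2}\sum_{k\geq0}2^{-k(d+2)/2}\Big(\int w_k\,d\mu\Big)^{1/2}.
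\]
Fix $\beta$ with $2s<\beta<d+2$. The Cauchy--Schwarz inequality and integration over $h$ now give
\[
 \mathcal N(r)\leq C\int\min(1,r|p|)^\beta d\mu(p).
\]
On the lattice this also holds for $r<1$, where $\mathcal N(r)=0$. Finally,
\[
 \E\sum_j\delta_j^{-2s}=2s\int_0^\infty\mathcal N(r)\,r^{-2s-1}dr\leq C\int|p|^{2s}d\mu\leq CT(\psi).\qedhere
\]
\end{proof}

We use the random dyadic cubes of \cite{NTV}.

\begin{definition}
Let $\xi_j$ be independent and uniform in $\{0,1\}^d$. The system $\cD$ consists of the cubes
\[
 2^g\big(a+[0,1)^d\big)+\sum_{j<g}2^j\xi_j\subset\R^d,\qquad a\in\Z^d .
\]
Here $g,j\in\Z$ in the Euclidean case and $g,j\geq0$ in the lattice case. For a cube $Q$ we write $\ell_Q$ for its side, $|Q|$ for its volume and $n_Q$ for the number of $x_j$ in $Q$.
\end{definition}

The generations of $\cD$ are nested, and each is a uniformly shifted grid. Almost surely every bounded set lies in a single cube. From now on $\E$ includes the average over $\cD$, which is independent of $x$.

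The next lemma combines the local exclusion principle of Dyson and Lenard \cite{DL} with Rumin's decomposition of the kinetic energy \cite{R}. Its main feature is that the supremum is inside the expectation, so the cubes may depend on the configuration.

\begin{lemma}\label{tf}
For all sufficiently small $\eta>0$,
\[
 \E\,\sup_{\cP}\sum_{Q\in\cP}\Big[(1-C\eta)\,|Q|\,\cE\Big(\frac{n_Q}{|Q|}\Big)-C\eta^{-6s}\frac{n_Q}{\ell_Q^{2s}}\Big]\leq T(\psi),
\]
where $\cP$ runs over the finite families of disjoint cubes of $\cD$.
\end{lemma}

\begin{proof}
Fix $0<k<k_*$. Let $\ell=\ell(k)$ be the power of two in $[\eta^{-3}/k,\,2\eta^{-3}/k)$, and let $Q=[0,\ell)^d$.

\emph{Step 1: exclusion on one scale.} Let $\Pi$ be the projection onto a finite-dimensional subspace $\mathcal H$ of $L^2(Q\cap\X)$. Write $\Pi_j$ for its action on $x_j$. The operators $n_Q$ and $\sum_j\Pi_j$ commute. On antisymmetric functions $\sum_j\Pi_j\leq\min(n_Q,\dim\mathcal H)$. Hence
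\[
 (n_Q-\dim\mathcal H)_+\leq\sum_j(\one_Q-\Pi)_j .
\]
Integrate over all translates of $Q$ and $\mathcal H$, and divide by $|Q|$. Expand $\one_Q-\Pi$ in an orthonormal basis of its range and use Plancherel's theorem. This turns $\one_Q-\Pi$ into the Fourier multiplier
\[
 m_k(p):=|Q|^{-1}\operatorname{dist}\big(e^{ip\cdot y},\mathcal H\big)^2\leq1,
\]
the distance being taken in $L^2(Q\cap\X)$. Therefore
\begin{equation}\label{onescale}
 \E\sum_{Q'\in\cD,\ \ell_{Q'}=\ell}(n_{Q'}-\dim\mathcal H)_+\leq\int m_k\,d\mu .
\end{equation}

\emph{Step 2: choice of $\mathcal H$.} Fix an integer $M>2s$. Let $L=(1+4\eta)\ell$, rounded up to an integer in the lattice case. Let $\mathcal H$ be spanned by the polynomials of degree less than $M$ and by the functions $e^{iq\cdot y}$ with
\[
 q\in\tfrac{2\pi}L\Z^d,\qquad\lambda(q)\leq(1+\eta)k .
\]
On the lattice these frequencies are counted modulo $2\pi$. The cells of side $2\pi/L$ centred at them lie in $\{\lambda\leq(1+C\eta)k\}$. Also $\ell^d\nu(k)\geq c\eta^{-3d}$, which absorbs the polynomials. Thus
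\begin{equation}\label{dim}
 \dim\mathcal H\leq|Q|\,\tilde\nu(k),\qquad\tilde\nu(k):=(1+C\eta)\,\nu\big((1+C\eta)k\big).
\end{equation}

Suppose that $\lambda(p)\leq k$. Let $\varphi$ be a fixed smooth probability density supported in $(-1,1)^d$. Let $\chi$ be the convolution of the indicator of $[-\eta\ell,\ell+\eta\ell]^d$ with $(\eta\ell)^{-d}\varphi(\cdot/\eta\ell)$. The $L$-periodisation of $\chi(y)e^{ip\cdot y}$ equals $e^{ip\cdot y}$ on $Q$. Its Fourier coefficient at $q$ has modulus at most $|\widehat\varphi(\eta\ell(q-p))|$, where $\widehat\varphi(\xi)=\int\varphi(y)e^{-i\xi\cdot y}dy$.

The terms with $|q-p|\leq\eta k$ belong to $\mathcal H$. For the other terms, the points $\eta\ell(q-p)$ lie on a grid of spacing comparable to $\eta$ and have norm at least $1/\eta$. Since $\widehat\varphi$ decays rapidly, these terms sum to $O(\eta^J)$ for every $J$, uniformly on $Q$. In particular $m_k(p)\leq C\eta^{6M+2}$.

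Taylor's formula gives $m_k(p)\leq C(\eta^{-3}\lambda(p)/k)^{2M}$. The geometric mean of the two bounds is $C\eta(\lambda(p)/k)^M$. Using $m_k\leq1$ for $k<\lambda(p)$, we obtain
\begin{equation}\label{intm}
 \int_0^{k_*}m_k(p)\,d(k^{2s})\leq(1+C\eta)\lambda(p)^{2s}.
\end{equation}

\emph{Step 3: integration over scales.} By \eqref{onescale}--\eqref{intm}, the random variable
\[
 Y:=\int_0^{k_*}\sum_{\ell_{Q'}=\ell(k)}\big(n_{Q'}-|Q'|\tilde\nu(k)\big)_+\,d(k^{2s})
\]
satisfies $\E Y\leq(1+C\eta)T(\psi)$. If $Q\in\cD$ and $2\eta^{-3}/\ell_Q\leq k<k_*$, then $Q$ is a union of cubes of side $\ell(k)$. The positive part is subadditive. On the lattice, $n_Q\leq|Q|\tilde\nu(k)$ for $k\geq k_*$. Hence for every family $\cP$,
\[
 Y\geq\sum_{Q\in\cP}\Big[\int_0^\infty\big(n_Q-|Q|\tilde\nu(k)\big)_+d(k^{2s})-n_Q\Big(\frac{2\eta^{-3}}{\ell_Q}\Big)^{2s}\Big].
\]
With $t=1+C\eta$ as in \eqref{dim}, the integral equals $|Q|\,t^{1-2s}\cE(n_Q/(t|Q|))$. By convexity and \eqref{sizeE} this is at least $(1-C\eta)|Q|\cE(n_Q/|Q|)$, with a larger $C$. The lemma follows.
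\end{proof}

We now choose the cubes by a stopping rule, as in \cite{LS,LNP}. Let $1\leq K<N$. Call a cube of $\cD$ \emph{heavy} if $n_Q>K$. Let $\cP_K$ be the family of non-empty cubes which are not heavy but have a heavy parent. These cubes are disjoint and contain all the particles. Put
\[
 \rho_K:=\sum_{Q\in\cP_K}\frac{n_Q}{|Q|}\one_Q,\qquad\text{so that}\quad\int_{\R^d}\rho_K=N .
\]

\begin{corollary}\label{stop}
There are $K_0,\theta>0$, depending only on $d$ and $s$, such that for $K_0\leq K<N$,
\[
 \E\int_{\R^d}\cE(\rho_K)\leq(1+CK^{-\theta})\,T(\psi).
\]
\end{corollary}

\begin{proof}
Every heavy cube contains a minimal heavy cube, and the ancestors of a cube have geometrically increasing sides. So
\[
 \sum_{Q\in\cP_K}n_Q\ell_Q^{-2s}\leq CK\sum_{Q\text{ heavy}}\ell_Q^{-2s}\leq CK\sum_{Q\text{ minimal heavy}}\ell_Q^{-2s}.
\]
A minimal heavy cube $Q$ has a child in $\cP_K$ with more than $2^{-d}K$ particles. By \eqref{sizeE}, this child contributes at least $cK^{1+2s/d}\ell_Q^{-2s}$ to $\int\cE(\rho_K)$. Hence the right side above is at most $CK^{-2s/d}\int\cE(\rho_K)$. Now apply Lemma \ref{tf} with $\cP=\cP_K$ and $\eta=K^{-1/(6d)}$.
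\end{proof}

\section{Hardy inequality on a Weyl chamber}\label{sec:weyl}

Here we prove the following inequality, which needs no symmetry.

\begin{theorem}\label{weyl}
Let $\psi$ be a finitely supported function on $\Z^N$ which vanishes whenever two coordinates coincide. Then
\[
 \sum_{x\in\Z^N}|D\psi(x)|^2\geq\frac12\sum_{i<j}\sum_{x\in\Z^N}\frac{|\psi(x)|^2}{(x_i-x_j)^2}.
\]
\end{theorem}

We complete a square on each edge, with reciprocal coefficients at the two ends. Such coefficients are used for \eqref{onepoint} in \cite{A}, and a ground state provides them on the half-line in \cite{KPP}. Ours are built from the coefficients of the rational Ruijsenaars--Schneider model \cite{RS}, evaluated at slightly compressed positions.

Let $W:=\{x\in\Z^N:x_1<\dots<x_N\}$. For $x\in W$ put $y_i:=2x_i-i/2$ and $z_{ij}:=y_i-y_j$, so that $|z_{ij}|\geq\frac32|i-j|$. Define
\[
 A_i^\pm(x):=\prod_{j\neq i}\Big(1\pm\frac1{z_{ij}}\Big),\qquad
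 B_i^\pm(x):=\prod_{j\neq i}\Big(1-\frac1{(z_{ij}\pm1)^2}\Big)^{1/2}.
\]
The formula for $B_i^\pm(x)$ is used if $x\pm e_i\in W$, in which case $|z_{ij}\pm1|\geq\frac52$. Otherwise we set $B_i^\pm(x):=0$.

\begin{lemma}\label{local}
For every $x\in W$ and every $i$,
\[
 A_i^+(1-B_i^+)+A_i^-(1-B_i^-)\geq\frac14\sum_{j\neq i}\frac1{(x_i-x_j)^2}.
\]
\end{lemma}

\begin{proof}
Drop the index $i$. Label the other particles by $k=j-i$, and put
\[
 m_k:=|x_{i+k}-x_i|\geq|k|,\qquad z_k:=2m_k-\frac{|k|}2,
\]
\[
 S:=\sum_k\frac1{4m_k^2},\qquad P:=A^+A^-=\prod_k(1-z_k^{-2}).
\]
By the inequality of arithmetic and geometric means, it suffices to show that
\begin{equation}\label{goal}
 4P(1-B^+)(1-B^-)\geq S^2 .
\end{equation}
Call the right side \emph{blocked} if $m_1=1$, and \emph{open} otherwise; likewise for the left side. Each side contributes to $P$ a factor of at least
\[
 p_0:=\prod_{k\geq1}\Big(1-\frac4{9k^2}\Big)=\frac{3\sqrt3}{4\pi}>0.4134 .
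\]
On an open side $m_k\geq|k|+1$, so $z_k\geq\frac32|k|+2$ and
\[
 z_k^2-1\geq\tfrac94\big(|k|+\tfrac23\big)(|k|+2)\geq\tfrac94\big(|k|+\tfrac79\big)\big(|k|+\tfrac{16}9\big).
\]
The resulting sum telescopes:
\begin{equation}\label{open}
 \sum_{k\text{ on an open side}}\frac1{z_k^2-1}\leq\frac14 .
\end{equation}
We also use $1-z^{-2}\geq e^{-1/(z^2-1)}$.

\emph{Case 1: both sides are blocked.} Then $B^\pm=0$, and $2\sqrt P\geq2p_0>0.826>\pi^2/12\geq S$.

\emph{Case 2: both sides are open.} Let $\Sigma:=\sum_k(z_k^2-1)^{-1}$, so that $\Sigma\leq\frac12$ and $P\geq e^{-\Sigma}$. Let $S^\pm:=\sum_{j\neq i}(z_{ij}\pm1)^{-2}$. Then
\[
 1-B^\pm\geq1-e^{-S^\pm/2}\geq\tfrac12S^\pm e^{-S^\pm/4}.
\]
The Cauchy--Schwarz inequality gives $S^+S^-\geq\Sigma^2$. Since $z_k\geq\frac72$,
\[
 S^++S^-=\sum_k\frac{2(z_k^2+1)}{(z_k^2-1)^2}\leq\frac{12}5\Sigma .
\]
Hence the square root of the left side of \eqref{goal} is at least $\Sigma e^{-4\Sigma/5}$. This is at least $\Sigma/(1+\Sigma)$, by convexity of the exponential, since $\Sigma\leq\frac12$ and $e^{2/5}<\frac32$.

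Next write $4m_k^2=(z_k^2-1)+c_k$, where
\[
 c_k=2m_k|k|-\tfrac14k^2+1\geq\tfrac74k^2+2|k|+1 .
\]
Thus $c_{\pm1}\geq\frac{19}4$ and $c_k\geq\frac74|k|(|k|+1)$, so $\sum_kc_k^{-1}\leq2(\frac4{19}+\frac27)<1$. For $a,b>0$ and real $t$ we have $(a+b)^{-1}\leq t^2/a+(1-t)^2/b$. Therefore $S\leq t^2\Sigma+(1-t)^2$. The choice $t=1/(1+\Sigma)$ gives $S\leq\Sigma/(1+\Sigma)$, which proves \eqref{goal}.

\emph{Case 3: exactly one side is blocked.} By reflection we may assume that it is the right side, so $B^+=0$. We single out the particle $k=1$, and also the particle $k=-1$ if $m_{-1}=2$. Each of these contributes the factor $\sqrt{0.84}$ to $B^-$. Let $t$ be the contribution of all the remaining particles to $S$. Then
\[
 0\leq t\leq\tfrac14\big(\tfrac{\pi^2}6-1\big)+\tfrac14\big(\tfrac{\pi^2}6-\tfrac54\big)<0.26 .
\]
The remaining particles satisfy $|z_{ij}-1|\leq2m_k$. Hence their factors in $B^-$ have product at most $e^{-t/2}$.

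If $m_{-1}=2$, then $4P\geq4p_0e^{-1/4}>1.28$ by \eqref{open}. So \eqref{goal} follows from
\begin{equation}\label{num1}
 1.28\,(1-0.84\,e^{-t/2})\geq(0.3125+t)^2 .
\end{equation}
Otherwise $z_k\geq\frac32|k|+4$ on the left side, and there
\[
 \sum z_k^{-2}\leq\int_{1/2}^\infty\big(\tfrac32u+4\big)^{-2}du=\tfrac8{57}.
\]
Then $4P\geq4p_0\cdot\frac{49}{57}>1.42$, and \eqref{goal} follows from
\begin{equation}\label{num2}
 1.42\,(1-0.917\,e^{-t/2})\geq(0.25+t)^2 .
\end{equation}
In \eqref{num1} and \eqref{num2} the left side is concave in $t$ and the right side is convex, so we check only the endpoints. At $t=0$ the sides are separated by $0.20>0.10$ and $0.11>0.07$ respectively. At $t=0.26$, where $e^{-t/2}<0.8781$, they are separated by $0.335>0.328$ and $0.276>0.261$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
No edge of $\Z^N$ joins two different permuted copies of $W$. So both sides split over these copies, and we may assume that $\psi$ is supported in $W$.

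The residue of $\prod_j(1\pm(\zeta-y_j)^{-1})$ at $\zeta=y_i$ is $\pm A_i^\pm$. Comparing with the expansion at infinity gives
\begin{equation}\label{sumA}
 \sum_iA_i^+=\sum_iA_i^-=N .
\end{equation}
Suppose that $x$ and $x+e_i$ lie in $W$. The step from $x$ to $x+e_i$ increases $z_{ij}$ by $2$, so $B_i^+(x)=B_i^-(x+e_i)$. From
\[
 \Big(1+\frac1z\Big)\Big(1-\frac1{z+2}\Big)=\Big(1-\frac1{(z+1)^2}\Big)^{-1}
\]
we get $(A_i^+B_i^+)(x)\,(A_i^-B_i^-)(x+e_i)=1$. Hence
\[
 2|\psi(x)\psi(x+e_i)|\leq(A_i^+B_i^+)(x)|\psi(x)|^2+(A_i^-B_i^-)(x+e_i)|\psi(x+e_i)|^2 .
\]
Summing over the edges and using \eqref{sumA}, we obtain
\begin{align*}
 \sum_x|D\psi(x)|^2&\geq\sum_{x\in W}\Big(2N-\sum_{i,\pm}A_i^\pm B_i^\pm\Big)|\psi(x)|^2\\
 &=\sum_{x\in W}\sum_{i,\pm}A_i^\pm(1-B_i^\pm)\,|\psi(x)|^2 .
\end{align*}
Lemma \ref{local} finishes the proof.
\end{proof}

\section{Proof of the Main results}\label{sec:proofs}

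We begin with two standard constructions of trial functions.

\begin{lemma}\label{soft}
We have $\kappa_{N+1}(\X,s)\leq\kappa_N(\X,s)$ and $\kappa_N(\Z^d,s)\leq\kappa_N(\R^d,s)$.
\end{lemma}

\begin{proof}
Let $u$ be a normalised one-particle test function supported away from all the particles of $\psi$. The normalised antisymmetric product satisfies
\[
 T(\psi\wedge u)=T(\psi)+\|(-\Delta)^{s/2}u\|^2,\qquad V(\psi\wedge u)\geq V(\psi).
\]
We can make $\|(-\Delta)^{s/2}u\|$ arbitrarily small, which proves the first claim.

For the second, let $\psi_L$ be the restriction of $\psi(\cdot/L)$ to the lattice. As $L\to\infty$, Poisson summation gives $L^{2s-dN}T(\psi_L)\to T(\psi)$. Fatou's lemma gives $\liminf L^{2s-dN}V(\psi_L)\geq V(\psi)$.
\end{proof}

\begin{lemma}\label{fill}
Let $\rho>0$ with $\cE(\rho)<\infty$, and let $0<\epsilon<1$. For every sufficiently large integer $\ell$ there are orthonormal test functions $u_1,\dots,u_n$ on $\X$, supported in $(0,\ell)^d$, such that
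\[
 (1-\epsilon)\rho\ell^d\leq n\leq\rho\ell^d,\qquad\sum_i\|(-\Delta)^{s/2}u_i\|^2\leq(1+\epsilon)\cE(\rho)\ell^d .
\]
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty((0,1)^d)$ with $0\leq\chi\leq1$ and $\int\chi^2>1-\epsilon$, and put $\chi_\ell=\chi(\cdot/\ell)$. Choose $k$ with $\nu(k)=\rho$. The operator $\gamma=\chi_\ell\one_{\{\lambda(p)\leq k\}}\chi_\ell$ satisfies $0\leq\gamma\leq1$. Since $|\widehat{\chi_\ell}|^2$ concentrates at the origin as $\ell\to\infty$,
\[
 \tr\gamma=\rho\|\chi_\ell\|^2,\qquad\tr\big((-\Delta)^s\gamma\big)=(\cE(\rho)+o(1))\|\chi_\ell\|^2 .
\]
Let $n=\lfloor\tr\gamma\rfloor$. The eigenvalues of $\gamma$ are at most $1$ and have sum at least $n$. So among the eigenfunctions with non-zero eigenvalue there are $n$ whose total energy is at most $\tr((-\Delta)^s\gamma)+1$. These eigenfunctions are test functions supported in $(0,\ell)^d$.
\end{proof}

Let $\rho$ be a \emph{step function}, that is, a finite non-negative combination of indicators of cubes, with $\int\cE(\rho)<\infty$. Fix $\epsilon$, and fix $\ell$ so large that Lemma \ref{fill} applies to every positive value of $\rho$. Tile space by cubes of side $\ell$. Apply the lemma in each tile on which $\rho(\cdot/R)$ is a positive constant, and let $\Psi_R$ be the Slater determinant of all the resulting functions. The number of particles in each tile is then deterministic, and
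\begin{equation}\label{trial}
 T(\Psi_R)\leq(1+\epsilon)R^d\int\cE(\rho).
\end{equation}
As $R\to\infty$, the total number of particles lies between $(1-\epsilon-o(1))R^d\int\rho$ and $R^d\int\rho$.

The infima in Theorems \ref{thm1}(1) and \ref{thm4} may be restricted to step functions. To see this, truncate $\rho$, average it over small cubes, and use the inequalities of Jensen and Fatou.

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Part (4).} Take $N=2$, $\X=\R^d$, and a test function equal to the first component of $x_1-x_2$ near the origin. Then $V(\psi)=\infty$, so $\kappa_2(\R^d,s)=0$. Lemma \ref{soft} gives the other cases.

\emph{Part (3).} For fixed $j$, the points $x_i$ with $\delta_i\geq\delta_j$, including $x_j$, are $\delta_j$-separated. Since $2s>d$,
\[
 \sum_{i<j}|x_i-x_j|^{-2s}\leq\sum_j\sum_{i\neq j:\ \delta_i\geq\delta_j}|x_i-x_j|^{-2s}\leq C\sum_j\delta_j^{-2s}.
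\]
Lemmas \ref{nn} and \ref{soft} give the claim.

\emph{Lower bounds in (1) and (2).} In (2), $\tau>0$ by \eqref{sizeE}. In (1), $\tau>0$ by \eqref{sizeE} and the Hardy--Littlewood--Sobolev and H\"older inequalities. Put $h(N)=N^{1-2s/d}$ in (1) and $h(N)=\ln N$ in (2).

Fix $K\geq K_0$ and $\Lambda\geq2\sqrt d+1$, and let $N>K$. Let $Q_j\in\cP_K$ be the cube containing $x_j$, and let $\ell_j$ be its side. Write $\ell(y)=\ell_j$ for $y\in Q_j$. Call a pair \emph{far} if $|x_i-x_j|\geq\Lambda\max(\ell_i,\ell_j)$.

A pair which is not far can be ordered so that $\ell_i>|x_i-x_j|/\Lambda$. Fix $j$ and consider the shell $r\leq|x_i-x_j|<2r$. At most $C\Lambda^d$ disjoint cubes of side greater than $r/\Lambda$ meet this shell, and each cube of $\cP_K$ contains at most $K$ particles. Summing over $r=2^t\delta_j$, $t\geq0$, gives
\begin{equation}\label{near}
 \sum_{\text{not far}}|x_i-x_j|^{-2s}\leq C\Lambda^dK\sum_j\delta_j^{-2s}.
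\end{equation}
For a far pair and $y\in Q_i$, $z\in Q_j$ we have
\[
 \max(\ell_i,\ell_j)\leq|y-z|\leq(1+2\sqrt d/\Lambda)|x_i-x_j| .
\]
Since $\rho_K=\sum_j\one_{Q_j}/|Q_j|$, it follows that
\begin{equation}\label{far}
 \sum_{\text{far}}|x_i-x_j|^{-2s}\leq\Big(1+\frac C\Lambda\Big)I,
\end{equation}
where
\[
 I:=\frac12\iint_{|y-z|\geq\max(\ell(y),\ell(z))}\frac{\rho_K(y)\rho_K(z)}{|y-z|^{2s}}\,dy\,dz .
\]
We claim that
\begin{equation}\label{claimI}
 I\leq\big(\tau^{-1}h(N)+C\big)\int\cE(\rho_K).
\end{equation}
For $2s<d$ this follows from the definition of $\tau$.

Let $2s=d$. In the region $|y-z|\leq N^{1/d}\min(\ell(y),\ell(z))$ we use $2\rho_K(y)\rho_K(z)\leq\rho_K(y)^2+\rho_K(z)^2$. This region contributes at most
\[
 \frac12\int\rho_K(y)^2\int_{\ell(y)\leq|w|\leq N^{1/d}\ell(y)}\frac{dw}{|w|^d}\,dy=\frac{v_d}2\ln N\int\rho_K^2 .
\]
In the complementary region we may assume by symmetry that $|y-z|^d>N\ell(y)^d$. Since $\int\rho_K=N$, this region contributes at most
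\[
 \int\frac{\rho_K(y)}{\ell(y)^d}\,dy=\sum_{Q\in\cP_K}\frac{n_Q}{|Q|}\leq\int\rho_K^2 .
\]
As $\frac12v_d\rho^2\leq\tau^{-1}\cE(\rho)$, this proves \eqref{claimI}.

Take expectations in \eqref{near}--\eqref{claimI} and use Lemma \ref{nn} and Corollary \ref{stop}. We obtain
\[
 \frac1{\kappa_N}\leq\Big(1+\frac C\Lambda\Big)(1+CK^{-\theta})\frac{h(N)}\tau+C\Lambda^dK .
\]
Let $N\to\infty$, and then $K,\Lambda\to\infty$. This gives $\liminf h(N)\kappa_N\geq\tau$.

\emph{Upper bounds in (1) and (2).} In (1) let $\rho$ be any step function with $\int\cE(\rho)<\infty$. In (2) let $\rho=\rho_0\one_{[0,1]^d}$ with $\cE(\rho_0)<\infty$. Define $R$ by $R^d\int\rho=N$. Then $\Psi_R$ has at most $N$ particles, so $\kappa_N\leq T(\Psi_R)/V(\Psi_R)$ by Lemma \ref{soft}.

Let $\rho_R$ be $\rho(\cdot/R)$ restricted to the tiles that were used. Counting only pairs in different tiles gives
\[
 V(\Psi_R)\geq\frac{(1-\epsilon)^2}2\iint_{|y-z|>\sqrt d\,\ell}\frac{\rho_R(y)\rho_R(z)}{(|y-z|+2\sqrt d\,\ell)^{2s}}\,dy\,dz .
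\]
As $R\to\infty$ with $\ell$ fixed, the double integral is asymptotic to
\[
 R^{2d-2s}\iint\frac{\rho(y)\rho(z)}{|y-z|^{2s}}\,dy\,dz\quad\text{in (1)},\qquad v_d\,\rho_0^2R^d\ln N\quad\text{in (2)}.
\]
Combine this with \eqref{trial}, let $\epsilon\to0$, and optimise over $\rho$. We get $\limsup h(N)\kappa_N\leq\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $\cE(\rho)=c_d\rho^2$ with $c_d=(2\pi)^d/(2v_d)$. Put $b=2^d$ and let $N>K_0$.

\emph{Upper bound on $1/\kappa_N$.} We decompose the interaction over cubes, in the manner of Fefferman and de la Llave \cite{FdL}. Apply to $\cD$ a uniformly random rotation and a dilation by $2^U$, with $U$ uniform in $[0,1]$. Corollary \ref{stop} remains valid, by the rotation and scale invariance of the problem.

Let $g(|w|)$ be the spherical mean of the volume of $[0,1]^d\cap([0,1]^d+w)$, so that $\int g(|w|)\,dw=1$. For $y\neq z$,
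\[
 \E\sum_{Q\in\cD}\frac{\one_Q(y)\one_Q(z)}{|Q|}=\frac1{\ln2}\int_0^\infty g\Big(\frac{|y-z|}\ell\Big)\frac{d\ell}{\ell^{d+1}}=\frac{|y-z|^{-d}}{v_d\ln b}.
\]
Consequently
\begin{equation}\label{dec}
 V(\psi)=\frac{v_d\ln b}2\,\E\sum_{Q\in\cD}\frac{n_Q(n_Q-1)}{|Q|}.
\end{equation}
A cube containing $x_j$ and another particle has side at least $\delta_j/\sqrt d$. So the cubes with $n_Q\leq K_0$ contribute at most $C\sum_j\delta_j^{-d}$ to the sum in \eqref{dec}. By Lemma \ref{nn} this has expectation at most $CT(\psi)$.

For the other cubes put $a_Q:=n_Q^2/|Q|$ and $S_K:=\int\rho_K^2=\sum_{Q\in\cP_K}a_Q$. The function $f(t)=t^2\ln(1/t)$ satisfies $f''\geq-3$ on $(0,1]$. Expanding at $1/b$, we find for every probability vector $(t_1,\dots,t_b)$ that
\[
 \sum_if(t_i)\geq\frac{\ln b}b-\frac32\Big(\sum_it_i^2-\frac1b\Big).
\]
Apply this to the ratios $n_{Q'}/n_Q$, where $Q'$ runs over the children of $Q$, and multiply by $ba_Q$. Omitting the empty children, we get
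\[
 a_Q\ln b\leq\sum_{Q'}a_{Q'}\ln\frac{n_Q}{n_{Q'}}+\frac32\Big(\sum_{Q'}a_{Q'}-a_Q\Big).
\]
Sum over all $Q$ with $n_Q>K_0$. The last bracket telescopes to $S_{K_0}$. In the first term write $\ln(n_Q/n_{Q'})=\int_{n_{Q'}}^{n_Q}dK/K$. The condition $n_{Q'}\leq K<n_Q$ implies $Q'\in\cP_{\max(K,K_0)}$. Therefore
\[
 \ln b\sum_{n_Q>K_0}a_Q\leq\int_{K_0}^NS_K\frac{dK}K+\Big(\ln K_0+\frac32\Big)S_{K_0}.
\]
By Corollary \ref{stop}, $\E S_K\leq c_d^{-1}(1+CK^{-\theta})T(\psi)$. Since $\int^\infty K^{-1-\theta}dK<\infty$, \eqref{dec} gives
\[
 V(\psi)\leq\Big(\frac{v_d}{2c_d}\ln N+C\Big)T(\psi)=\Big(\frac{v_d^2}{(2\pi)^d}\ln N+C\Big)T(\psi).
\]

\emph{Lower bound on $1/\kappa_N$.} Let $N$ be large and $\eta=1/\ln N$. Choose a smooth function $0\leq\chi\leq1$, supported in $(-\eta,1+\eta)^d$, such that
\[
 \sum_{a\in\Z^d}\chi(\cdot+a)^2=1,\qquad\chi=1\text{ on }[\eta,1-\eta]^d,
\]
and whose derivatives of order $j$ are $O(\eta^{-j})$. Let $F$ consist of $N$ points of $2\pi\Z^d$ nearest to the origin. The functions $\chi(y)e^{iq\cdot y}$, $q\in F$, are orthonormal. Their Slater determinant $\psi$ satisfies
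\[
 T(\psi)\leq\sum_{q\in F}|q|^d+C\eta^{-d}N^{2-1/d}\leq c_dN^2\big(1+C\eta^{-d}N^{-1/d}\big).
\]
Its pair density is $\chi(y)^2\chi(z)^2(N^2-|G(y-z)|^2)$, where $G(w)=\sum_{q\in F}e^{iq\cdot w}$. Note that $\int_{|w|<1/2}|G|^2\leq N$. Restrict to $y,z\in[\eta,1-\eta]^d$ with $N^{-1/d}<|y-z|<\frac12$. This gives
\[
 2V(\psi)\geq N^2\int_{N^{-1/d}<|w|<1/2}\frac{1-C\eta-C|w|}{|w|^d}\,dw-N^2\geq N^2(v_d\ln N-C).
\]
Hence $1/\kappa_N\geq\frac{v_d}{2c_d}\ln N-C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Theorem \ref{weyl} gives $\kappa_N(\Z,1)\geq\frac12$. Lemma \ref{soft} gives $\kappa_N(\Z,1)\leq\kappa_2(\R,1)$. In the variable $x_1-x_2$, the sharpness of the constant $\frac14$ in the classical Hardy inequality on the half-line shows that $\kappa_2(\R,1)=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Take $\X=\Z$ and $s=1$, so that $\cE(\rho)=2\rho-\frac2\pi\sin\pi\rho$. The choice $\rho=\one_{[-1/2,1/2]}$ gives $\alpha\leq\frac16$. Positivity follows from \eqref{sizeE} and the elementary inequality $(\int\rho)^4\leq C\int\rho^3\int y^2\rho$.

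Fix a small $\eta>0$. A configuration $x$ of distinct integers satisfies $|x|^2\geq N^3/16$. So for large $N$ there is a power of two $\ell\geq1$ with
\[
 \tfrac12\eta|x|N^{-1/2}<\ell\leq\eta|x|N^{-1/2}.
\]
Let $\cP$ consist of the non-empty intervals of $\cD$ of length $\ell$, and let $\rho=\sum_{Q\in\cP}n_Q\ell^{-1}\one_Q$. Then $0\leq\rho\leq1$ and $\int\rho=N$. By Minkowski's inequality, $\int y^2\rho\leq(1+\eta)^2|x|^2$. Hence
\[
 \int\cE(\rho)\geq\frac{\alpha N^4}{(1+\eta)^2|x|^2},\qquad\sum_{Q\in\cP}\frac{n_Q}{\ell^2}\leq\frac{4N^2}{\eta^2|x|^2}.
\]
Lemma \ref{tf} gives $C_A(N)\geq(1-C\eta)\alpha N^4-C\eta^{-8}N^2$. Thus $\liminf C_A(N)/N^4\geq\alpha$.

Conversely, let $0\leq\rho\leq1$ be a step function, and define $R$ by $(1-2\epsilon)R\int\rho=N$. For large $N$ the state $\Psi_R$ is built from at least $N$ functions, and we keep exactly $N$ of them. The resulting Slater determinant still satisfies \eqref{trial}. On its support, $|x|^2\leq(1+o(1))R^3\int y^2\rho$. So
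\[
 C_A(N)\leq(1+\epsilon+o(1))R^4\int\cE(\rho)\int y^2\rho .
\]
Letting $\epsilon\to0$ and optimising over $\rho$ gives $\limsup C_A(N)/N^4\leq\alpha$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{corH} and \ref{corR}]
The statements follow from Theorems \ref{thm1} and \ref{thm2}, with $v_2=\pi$ and $v_4=\pi^2/2$, once we show that $\inf\cE(\rho)/\rho^2=4$ for $\X=\Z^2$ and $s=1$.

For $k\leq2$ the substitution $2\sin(p_j/2)=kw_j$ gives
\[
 \frac{\nu(k)}{k^2}=\frac1{4\pi^2}\int_{|w|\leq1}\prod_{j=1}^2\Big(1-\frac{k^2w_j^2}4\Big)^{-1/2}dw,
\]
which increases with $k$. The shift $p\mapsto p+(\pi,\pi)$ takes $\lambda^2$ to $8-\lambda^2$. It shows that $\nu(2)=\frac12$ and that $\cE(1-\rho)=4-8\rho+\cE(\rho)$.

Hence $\nu(k)\leq k^2/8$ for $k\leq2$, and \eqref{defE} gives $\cE(\rho)\geq4\rho^2$ for $\rho\leq\frac12$. The function $\cE(\rho)-4\rho^2$ is invariant under $\rho\mapsto1-\rho$. So it is non-negative on $[0,1]$ and vanishes at $\rho=1$.
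\end{proof}

\end{document}
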